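\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Complements that compute the coregularity of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regularity of a smooth Fano variety need not be attained on an anti-canonical divisor, nor on a complement of any fixed index. This answers a question of Avilov, Loginov and Przyjalkowski. For infinitely many $n$ we construct a smooth Fano hypersurface of dimension $n$ and coregularity at most $1+\log_2\log_2 n$ on which every complement of index at most $n$ is plt. We show that the coregularity and the first coregularity of a smooth Fano variety can be any integers $0\le a\le b$, and that they differ already in dimension $3$. We also settle Shokurov's problem on bounding the coregularity in terms of the anti-canonical degree.
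\end{abstract}

\maketitle

\section*{Introduction}

An $l$-complement on a complex Fano variety $X$ is a divisor $B\in\frac1l|-lK_X|$ such that the pair $(X,B)$ is log canonical. Following \cite{Sh00} and \cite{Mo22}, one measures its singularities by the dimension of the dual complex of $(X,B)$. The largest dimension reached by $l$-complements is the \emph{$l$-th regularity} $\reg_l(X)$, and the maximum over all $l$ is the \emph{regularity} $\reg(X)$. The corresponding \emph{coregularities} are
\[
\coreg_l(X)=\dim X-1-\reg_l(X),\qquad \coreg(X)=\dim X-1-\reg(X).
\]

To compute the coregularity, one has to know which $l$ to look at. By \cite[Theorem 4]{FFMP22}, coregularity $0$ is always attained for $l=1$ or $l=2$. For singular Fano varieties large indices are unavoidable in general, since many of the systems $|-lK_X|$ may be empty. For smooth ones, the evidence pointed to $l=1$. In \cite{ALP23}, anti-canonical divisors of coregularity $0$ were found on general members of $100$ of the $105$ families of smooth Fano threefolds, and by \cite{Zh24} every family contains a member of coregularity $0$. It was asked in \cite[Question 0.5]{ALP23} whether
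\[
\reg(X)=\reg_1(X)
\]
for every smooth Fano variety $X$. This is true for surfaces \cite[Section 2]{ALP23}. The question matters for mirror symmetry, where the constructions start from an anti-canonical divisor.

Our main result says that the equality fails, that no fixed index can replace $1$, and that the gap can be almost the whole dimension. This happens already for hypersurfaces. Let $s_1=2$, $s_{j+1}=s_1\cdots s_j+1$ be Sylvester's sequence $2,3,7,43,1807,\ldots$

\begin{theorem}\label{thm-main}
Let $r\ge4$ and $n=s_r-1$. There is a smooth hypersurface $X\subset\PP^{n+1}$ of degree $n+1$ with the following properties.
\begin{enumerate}
\item For $1\le l\le n$, every $l$-complement on $X$ is plt, and $\coreg_l(X)=n-1$.
\item One has $\coreg(X)\le\coreg_{n(n+1)}(X)\le r-1\le 1+\log_2\log_2n$.
\end{enumerate}
\end{theorem}

For example, $r=4$ gives a smooth Fano variety of dimension $42$ with $\reg_1=\dots=\reg_{42}=0$ and $\reg\ge38$. Since $s_r-1\ge2^{2^{r-2}}$, we get the following.

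\begin{corollary}
For every $c\ge3$ there is a smooth Fano variety $X$ with $-K_X$ very ample and $\coreg(X)\le c$, such that $\reg_l(X)<\reg(X)$ for all $l\le2^{2^{c-1}}$.
\end{corollary}

Next we find all possible values of the pair $(\coreg,\coreg_1)$, and the first dimension in which they differ. The families of Fano threefolds are numbered as in \cite{ALP23}.

\begin{theorem}\label{thm-values}
The following holds.
\begin{enumerate}
\item Each of the families $1.11$ and $2.1$ contains a smooth Fano threefold with $\coreg=0$ and $\coreg_1=1$.
\item For any integers $0\le a\le b$ there is a smooth Fano variety with $\coreg=a$ and $\coreg_1=b$.
\end{enumerate}
\end{theorem}

In particular, the case $l=2$ cannot be removed from \cite[Theorem 4]{FFMP22}, even for smooth threefolds of Picard rank $1$.

Finally, a problem of Shokurov \cite[Problem 0.3]{ALP23} asks for functions $f_i$ such that a klt Fano variety of dimension $n$ with $(-K_X)^n>f_i(n)$ has $\coreg(X)\le i$. It turns out that for $n\ge2$ such a number $f_i(n)$ exists exactly when $i\ge n-1$.

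\begin{theorem}\label{thm-degree}
Let $n\ge2$. A klt Fano variety $X$ of dimension $n$ with $(-K_X)^n>n^n$ has $\coreg(X)\le n-1$. There are klt Fano varieties of dimension $n$ with coregularity $n-1$ and arbitrarily large anti-canonical degree.
\end{theorem}

We outline the proof of Theorem \ref{thm-main}. The Brieskorn singularity with exponents $s_1,\ldots,s_r$ has log canonical threshold extremely close to $1$, see \cite[Section 8]{Ko97}. We replace all but one of its variables by products of many new variables. This keeps the threshold and produces a large dual complex, and the result fits into a hyperplane section $T$ of a smooth hypersurface. In a complement of small index the coefficient of $T$ stays too far below the threshold, so it remains to show that no other divisor can make up the difference. For this we combine Pukhlikov's multiplicity bound \cite{Pu02} with the colength method that Zhuang \cite{Zhu20} introduced for movable linear systems. A polar divisor plays the role of a second member of the system.

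The proof of Theorem \ref{thm-values} uses isotrivial elliptic fibrations. Their relation to coregularity was studied for del Pezzo surfaces with du Val singularities by Loginov and Trepalin \cite{LT26}, and one such surface is a component of our boundary.

We do not determine the exact coregularity in Theorem \ref{thm-main}. Also, our smooth examples with $\reg\ne\reg_1$ are special members of their families, so the following is left open.

\begin{question}
Does $\reg(X)=\reg_1(X)$ hold for a general member of every family of smooth Fano varieties?
\end{question}

Section \ref{sec-prelim} contains definitions and the results that we quote. Sections \ref{sec-threefolds} and \ref{sec-products} prove the two parts of Theorem \ref{thm-values}. Section \ref{sec-prep} bounds the singularities of prime divisors on hypersurfaces, and Section \ref{sec-hyp} proves Theorem \ref{thm-main}. Section \ref{sec-degree} proves Theorem \ref{thm-degree}. The examples are listed in Section \ref{sec-table}.

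\section{Preliminaries}\label{sec-prelim}

We work over $\mathbb C$. We refer to \cite{KM98} and \cite{Ko97} for singularities of pairs, and to \cite{La04} for multiplier ideals.

\subsection{Dual complex and coregularity}
For a quasi-monomial valuation $v$ over $X$, we denote its log discrepancy by $A(v)$. We call $v$ an \emph{lc place} of an lc pair $(X,B)$ if $v(B)=A(v)$.

\begin{definition}
The regularity $\reg(X,B)$ of an lc pair is the dimension of the dual complex of the divisors with coefficient $1$ on a log resolution. Equivalently, $\reg(X,B)+1$ is the largest rational rank of an lc place. We put $\coreg(X,B)=\dim X-1-\reg(X,B)$.
\end{definition}

A plt pair has regularity at most $0$. The definition makes sense when $B$ has negative coefficients. Hence it applies to a rational $l$-canonical form $\omega$, through $B=-\frac1l\operatorname{div}\omega$. Log canonicity and regularity of $\omega$ do not depend on the projective birational model.

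\begin{lemma}\label{lem-cover}
Log canonicity and regularity of a pluricanonical form are unchanged by pullback under a dominant generically finite rational map. The coregularity of a product of lc pairs is the sum of their coregularities.
\end{lemma}
\begin{proof}
In a finite extension of function fields, restriction and extension of quasi-monomial valuations preserve the rational rank. They also preserve the sign of the log discrepancy with respect to the form, cf. \cite[Proposition 5.20]{KM98}. For the second assertion, take the product of log resolutions.
\end{proof}

\begin{proposition}[{\cite[Proposition 3.28]{Mo22}}]\label{prop-fibration}
If $X\to Y$ is a fibration and $X$ is a Fano variety, then $\coreg(X)\ge\coreg(Y)$.
\end{proposition}

\subsection{Multiplicities and thresholds}

\begin{proposition}[{\cite[Proposition 5]{Pu02}}]\label{prop-mult}
Let $X$ be a smooth hypersurface with hyperplane class $H$. Let $Z\equiv mH^j$ be an effective cycle of pure codimension $j<\frac12\dim X$. Then the set of points where $Z$ has multiplicity greater than $m$ has dimension less than $j$.
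\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{Ka17}}]\label{prop-plane}
Let $\mathfrak b$ be an ideal of finite colength at a smooth point of a surface. Then $\lct(\mathfrak b)$ is computed by a valuation that is monomial in suitable local coordinates.
\end{proposition}

We also use that the threshold of a function is at least that of its weighted leading form, and that $\lct(g_1+g_2)=\min\{1,\lct(g_1)+\lct(g_2)\}$ for germs in disjoint sets of variables, see \cite[Section 8]{Ko97}.

\section{Del Pezzo threefolds of degree 1}\label{sec-threefolds}

Here we prove Theorem \ref{thm-values}(1). Let $C=\{f=0\}\subset\PP^2$ be a general sextic, and put
\[
V=\{w^2=z^3+f(x_0,x_1,x_2)\}\subset\PP(1,1,1,2,3).
\]
This is a smooth Fano threefold in the family $1.11$, with $-K_V\sim2H$. Its anti-canonical divisors have equations $\lambda z=q(x)$, where $\lambda\in\mathbb C$ and $q$ is a quadratic form.

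The curve $C$ has a flex line that meets it transversally at three further points. Choose coordinates such that this line is $x_2=0$ and $f(1,x,0)=-x^3+O(x^4)$. Put
\[
S=\{x_2=0\}\subset V,\qquad D=\{z=x_0x_1\}\subset V,\qquad B=S+\tfrac12D.
\]

\begin{lemma}\label{lem-two}
The divisor $B$ is a $2$-complement on $V$, and $\coreg(V,B)=0$.
\end{lemma}
\begin{proof}
Clearly $2B\sim-2K_V$. The surface $D$ is a double plane, so its points have multiplicity at most $2$. Thus $(V,B)$ is lc outside $S$.

The normal surface $S$ is a double cover of $\PP(1,1,2)$, branched at the vertex and along the curve $R=\{z^3+f(x_0,x_1,0)=0\}$. The only singularity of $R$ is an ordinary triple point $Q$. The divisor $D|_S$ is the pullback of the smooth curve $M=\{z=x_0x_1\}$, which is tangent to a branch of $R$ at $Q$. Away from $Q$, the boundary $\frac12R+\frac12M$ is the average of two lc boundaries. On the blow up of $Q$ the exceptional curve gets coefficient $1$, and the rest of the boundary restricts to it with coefficients $1,\frac12,\frac12$. By inversion of adjunction, $(\PP(1,1,2),\frac12R+\frac12M)$ is lc. Hence $(S,\frac12D|_S)$ is lc, and so is $(V,B)$.

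On the chart $x_0=1$, the functions $x=x_1$, $u=z-x$ and $w$ are local coordinates on $V$ at the point above $Q$. In them, $D=\{u=0\}$ and
\[
S=\{w^2-3x^2u-3xu^2-u^3+O(x^4)=0\}.
\]
For $0<s<1$, let $v$ be the monomial valuation with weights $(2,\,2+2s,\,3+s)$ for $(x,u,w)$. The leading form of $S$ is $w^2-3x^2u$, and
\[
v(B)=(6+2s)+(1+s)=A(v).
\]
Take a smooth toric blow up whose fan has a two-dimensional cone spanned by such weights. It carries two divisors with coefficient $1$ that meet along a curve with coordinate $w^2/(x^2u)$. The strict transform of $S$ crosses this curve transversally at the value $3$. This is a zero-dimensional stratum.
\end{proof}

\begin{lemma}\label{lem-duval}
For every quadratic form $q$, the pair $(V,\{z=q\})$ is plt.
\end{lemma}
\begin{proof}
The surface $\{z=q\}$ is the double plane branched along $\{q^3+f=0\}$. It has du Val singularities unless this sextic is non-reduced, has a point of multiplicity at least $4$, or has two infinitely near triple points. In the $28$-dimensional space of sextic forms, these conditions define sets of dimensions $17$, $18+2$ and $16+3$. The form $q$ has $6$ coefficients, and $20+6<28$. So for general $f$ none of these cases occurs for any $q$. Now apply inversion of adjunction.
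\end{proof}

We state the next lemma in the generality needed in Section \ref{sec-products}. A point is considered to have coregularity $0$.

\begin{lemma}\label{lem-isotrivial}
Let $Y$ be a smooth Fano variety or a point. Let $\Theta$ be a $1$-complement on $V^r\times Y$ whose equation $\sigma$ involves none of the $r$ variables $z$. Then $\coreg(V^r\times Y,\Theta)\ge r+\coreg(Y)$.
\end{lemma}
\begin{proof}
We may view $\sigma$ as a section of $\OO(2,\ldots,2)\boxtimes\OO_Y(-K_Y)$ on $Z=(\PP^2)^r\times Y$. Let $C_j\subset Z$ be the preimage of $C$ under the $j$-th projection, and put
\[
\Delta=\operatorname{div}\sigma+\tfrac16\textstyle\sum_jC_j\sim_\QQ-K_Z .
\]
Consider the surface $W=\{y^6=f\}$ and the elliptic curve $E=\{w'^2=z'^3+1\}$. The formulas $z=y^2z'$, $w=y^3w'$ define a generically finite map $W\times E\dashrightarrow V$, under which
\[
\frac{dx_1\wedge dx_2\wedge dz}{w}=\frac{dx_1\wedge dx_2}{y}\wedge\frac{dz'}{w'} .
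\]
Therefore the form with polar divisor $\Theta$ pulls back to $\omega\wedge\omega_0$ on $(W^r\times Y)\times E^r$. Here $\omega_0$ is a regular form on $E^r$, and $\omega^{\otimes6}$ is the pullback of the $6$-canonical form on $Z$ with polar divisor $6\Delta$. By Lemma \ref{lem-cover}, the pair $(Z,\Delta)$ is lc and
\[
\coreg(V^r\times Y,\Theta)=r+\coreg(Z,\Delta)\ge r+\coreg(Z).
\]
It remains to apply Proposition \ref{prop-fibration} to $Z\to Y$.
\end{proof}

Let $\Gamma\subset S$ be the fiber of $V\dashrightarrow\PP^2$ over a general point of the line $x_2=0$. It is a smooth elliptic curve cut out by two members of $|H|$. So the blow up $V'$ of $V$ along $\Gamma$ is a smooth Fano threefold in the family $2.1$.

\begin{proposition}\label{prop-threefolds}
Both $V$ and $V'$ have $\coreg=0$ and $\coreg_1=1$.
\end{proposition}
\begin{proof}
As $\Gamma\subset S$, the log pullback of $B$ to $V'$ is effective. So Lemma \ref{lem-two} gives $\coreg=0$ for both threefolds. Lemmas \ref{lem-duval} and \ref{lem-isotrivial} give $\coreg_1(V)\ge1$. The pushforward of a $1$-complement on $V'$ is a crepant $1$-complement on $V$, so $\coreg_1(V')\ge1$ as well. Finally, take a general member of $|H|$ through $\Gamma$ and a general member of $|H|$. They are smooth and meet transversally along a curve. Their sum gives a $1$-complement of coregularity $1$ on $V$ and on $V'$.
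\end{proof}

\section{Products}\label{sec-products}

\begin{lemma}\label{lem-Ya}
For every $a\ge0$ there is a smooth Fano variety $Y_a$ with $\coreg(Y_a)=\coreg_1(Y_a)=a$.
\end{lemma}
\begin{proof}
Take $Y_0=\PP^1$. Let $Y_1$ be a del Pezzo surface of degree $1$ with no nodal anti-canonical curve, see \cite[Proposition 2.3]{ALP23}. For $a\ge2$, let $Y_a$ be a general double cover of $\PP^{a+1}$ branched in degree $2a+2$. By \cite[Theorem 2(ii)]{Pu05}, the pair $(Y_a,B)$ is canonical for every effective $B\sim_\QQ-K_{Y_a}$. Thus $\reg(Y_a)\le0$, and a smooth anti-canonical divisor has regularity $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-values}(2)]
Put $r=b-a$ and $X=(V')^r\times Y_a$. Products of complements show that $\coreg(X)\le a$ and $\coreg_1(X)\le b$. Proposition \ref{prop-fibration} gives $\coreg(X)\ge a$.

A section $\lambda z-q(x)$ that vanishes on $\Gamma$ has $\lambda=0$. By the K\"unneth formula, every $1$-complement on $X$ therefore pushes forward to a $1$-complement on $V^r\times Y_a$ whose equation does not involve the variables $z$. Lemma \ref{lem-isotrivial} gives $\coreg_1(X)\ge r+a=b$.
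\end{proof}

\section{Preparations}\label{sec-prep}

Throughout this section, $X=\{F=0\}\subset\PP^{n+1}$ is any smooth hypersurface of degree $n+1$ with $n\ge42$, and $H\sim-K_X$ is the hyperplane class. We fix a prime divisor $D\sim kH$ with $k\ge2$. It is cut out by an irreducible form $G$ of degree $k$. We aim at the following estimate.

\begin{proposition}\label{prop-prime}
The pair $\big(X,\frac{n+1}{nk}D\big)$ is klt.
\end{proposition}

\begin{lemma}\label{lem-cone}
Let $k\le n$. Assume that $D$ has multiplicity $k$ at a general point $w$ of a subvariety $W$ with $\dim W\ge2$. Then the tangent cone of $D$ at $w$ is reduced.
\end{lemma}
\begin{proof}
Write $G(w+u)=\sum_iG_i(w;u)$, where $G_i$ has degree $i$ in $u$ and $k-i$ in $w$. Let $j\ge1$ be the least index such that $G_j(w;\cdot)\neq0$ for general $w\in W$.

Suppose that $j<k$. Since $\mult_wD=k$, the form $G_j(w;\cdot)$ is divisible by the linear form $dF(w;\cdot)$. The latter is nonzero for every $w\in W$ and has degree $n$ in $w$. So the coefficients of the quotient are regular sections of $\OO_W(k-j-n)$. They vanish because $k-j-n<0$, which is a contradiction.

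Hence $j=k$, that is, $G(w+u)=G(u)$. The tangent cone of $D$ at $w$ is then the section of $\{G=0\}$ by the hyperplane $T_wX$. The Gauss map of $X$ is finite, so these hyperplanes form a family of dimension at least $2$. On the other hand, a hyperplane with non-reduced section either contains a divisorial component of the singular locus of $\{G=0\}$, or is tangent to $\{G=0\}$ along a divisor. Such hyperplanes form a family of dimension at most $1$.
\end{proof}

Put
\[
c=\frac{n+1}{n}\cdot\frac{n+3}{n-1}=1+\tau,\qquad \tau=\frac{5n+3}{n(n-1)} .
\]
For $n\ge42$ we have $\tau<\frac18$ and $\tau n<5.2$.

\begin{lemma}\label{lem-curves}
The non-klt locus of $(X,\frac ckD)$ has dimension at most $1$.
\end{lemma}
\begin{proof}
Put $\kappa=k/c>1$. Suppose that a divisorial valuation $v$ with $v(D)\ge\kappa A(v)$ has center $W$ of dimension at least $2$. Let $w\in W$ be a general point.

Since $D$ is reduced, some minor $\partial_iF\,\partial_jG-\partial_jF\,\partial_iG$ does not vanish on $D$. It defines a divisor $D'\sim(k+n-1)H$. Proposition \ref{prop-mult} gives
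\begin{equation}\label{eq-mult}
m:=\mult_wD\le k,\qquad \mult_w(D\cdot D')\le k(k+n-1).
\end{equation}

Let $g$ and $g'$ be equations of $D$ and $D'$ in local coordinates $y_1,\ldots,y_n$ at $w$. The minor is the derivative of $G$ along a vector field tangent to the cone over $X$. So $g'$ lies in the ideal generated by $g$ and its partial derivatives. The form $\frac{dg}g\wedge dy_2\wedge\dots\wedge dy_n$ has at most a simple pole along any divisor over $w\in X$. This means that $v(\partial g/\partial y_1)\ge v(g)-A(v)$, and the same holds for the other derivatives. Thus
\[
v(g)\ge\kappa A(v),\qquad v(g')\ge(\kappa-1)A(v).
\]
Choose positive integers $a$ and $b$ with $a\kappa=b(\kappa-1)=:e$. Then the ideal $(g^a,g'^b)$ has threshold at most $1/e$ at $w$. The same holds for its restriction to a general smooth surface germ $\Sigma\ni w$, and this restriction has finite colength. By Proposition \ref{prop-plane}, there is a monomial valuation $v_s$ on $\Sigma$ with weights $(s,1)$, $s\ge1$, such that
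\begin{equation}\label{eq-vs}
v_s(g)\ge\kappa(s+1),\qquad v_s(g')\ge(\kappa-1)(s+1).
\end{equation}
We have $v_s(g)\le sm\le sk$. Hence $m>\kappa$ and $s\ge1/\tau$. The weighted B\'ezout inequality on $\Sigma$ gives
\[
\mult_w(D\cdot D')\ge\frac{v_s(g)\,v_s(g')}{s}\ge\kappa(\kappa-1)\frac{(s+1)^2}{s}\ge\kappa(\kappa-1)\frac{c^2}{\tau}=\frac{k(k-c)}{\tau}.
\]
Together with \eqref{eq-mult}, this yields $k(1-\tau)\le1+\tau n$, so $k\le7$. Then $k-\kappa=k\tau/c<1$, and $m>\kappa$ forces $m=k$. By Lemma \ref{lem-cone}, the curve $D|_\Sigma$ has an ordinary $k$-fold point at $w$. Its threshold is $2/k>1/\kappa$, contrary to \eqref{eq-vs}.
\end{proof}

The remaining step follows the method of \cite{Zhu20}, with the degeneration to monomial ideals from \cite{dFEM04}.

\begin{proof}[Proof of Proposition \ref{prop-prime}]
Suppose that the pair is not klt at a point $p$. Let $Y$ be a general hyperplane section through $p$. It is smooth of dimension $N=n-1$, and $K_Y\sim0$. Put $\Delta=\frac1kD|_Y$. By Lemma \ref{lem-curves} and Bertini's theorem, the multiplier ideal $J=\mathcal J(Y,c\Delta)$ has finite colength. Since $c<2$, Nadel vanishing gives $H^1(Y,J(2))=0$. Therefore
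\begin{equation}\label{eq-length}
\dim\OO_{Y,p}/J\le h^0(Y,\OO_Y(2))=\binom{N+3}{2}.
\end{equation}

The pair $(Y,\frac{n+1}n\Delta)$ is not klt at $p$, by inversion of adjunction. So there is a divisorial valuation $v$ over $Y$ with center $p$ and $\frac{n+1}nv(\Delta)\ge A(v)$. By the definition of $J$,
\[
v(J)>c\,v(\Delta)-A(v)\ge\tfrac4NA(v).
\]
Thus $\lct_p(J)<N/4$. Let $J_0$ be an initial monomial ideal of $J$ at $p$. It has the same colength, and $\lct(J_0)<N/4$ by semicontinuity. The threshold of a monomial ideal is computed by a monomial valuation \cite{Ho01}. So there are non-negative weights of the $N$ variables, with average $1$, such that every monomial in $J_0$ has weight greater than $4$.

Permute the variables cyclically. An orbit of monomials of degree at most $4$ has average weight at most $4$, so it contains a monomial outside $J_0$. Each orbit has at most $N$ elements. Hence
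\[
\dim\OO_{Y,p}/J\ge\frac1N\binom{N+4}{4}=\frac{(N+4)(N+1)}{12N}\binom{N+3}{2}.
\]
For $N\ge7$ this contradicts \eqref{eq-length}.
\end{proof}

\section{Hypersurfaces of index 1}\label{sec-hyp}

We now prove Theorem \ref{thm-main}. Fix $r\ge4$ and $n=s_r-1=s_1\cdots s_{r-1}\ge42$. Sylvester's sequence satisfies
\[
\sum_{j<r}\frac1{s_j}=1-\frac1n,\qquad t:=\sum_{j\le r}\frac1{s_j}=1-\frac1{n(n+1)} .
\]
So we can split the variables $x_1,\ldots,x_{n-1}$ into $r-1$ blocks of sizes $n/s_1,\ldots,n/s_{r-1}$. Let $M_j$ be the product of the variables in the $j$-th block. The form $h=\sum_{j<r}M_j^{s_j}$ has degree $n$. Put
\[
X=\{F=0\}\subset\PP^{n+1},\qquad F=x_0^nx_{n+1}+x_0h+\varphi(x_1,\ldots,x_{n+1}),
\]
where $\varphi$ is a general form of degree $n+1$. Let $p=(1:0:\dots:0)$, and let $T=X\cap\{x_{n+1}=0\}$ be the tangent hyperplane section at $p$.

\begin{lemma}\label{lem-general}
The hypersurface $X$ is smooth, and $T$ is smooth outside $p$. For every hyperplane section $D\ne T$, the pair $(X,D)$ is plt.
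\end{lemma}
\begin{proof}
The only base point of the linear system spanned by the forms $F$ is $p$, and $X$ is smooth at $p$. Bertini's theorem gives the first two assertions.

We claim that the second fundamental form of $X$ has rank at least $2$ at every point $x\ne p$. Fix $x\ne p$ in $\PP^{n+1}$, and a hyperplane $\Lambda$ that contains $x$ but not $p$. As $\varphi$ varies, $F|_\Lambda$ runs through all forms of degree $n+1$. Let $F_0+F_1+F_2+\cdots$ be its Taylor expansion at $x$. If $x\in X$ and the rank is at most $1$, then $F_0=0$ and $F_2$ has rank at most $1$ on $\{F_1=0\}$. This is a condition on $\varphi$ of codimension at least $1+\binom{n-1}2>n+1$, which proves the claim.

A hyperplane section $D\ne T$ is smooth at $p$, and its singularities are isolated because the Gauss map is finite. By the claim, a general surface section of $D$ through a singular point has a du Val singularity of type $A$. Repeated inversion of adjunction shows that $(X,D)$ is plt.
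\end{proof}

\begin{lemma}\label{lem-large}
We have $\lct(X,T)=t$ and $\reg_{n(n+1)}(X)\ge n-r$.
\end{lemma}
\begin{proof}
The functions $x_1,\ldots,x_n$ are local coordinates on $X$ at $p$, and $T$ is given in them by $h+\varphi(x_1,\ldots,x_n,0)=0$. Give weight $1/n$ to $x_1,\ldots,x_{n-1}$ and weight $1/(n+1)$ to $x_n$. The leading form has weight $1$ and equals
\[
M_1^{s_1}+\dots+M_{r-1}^{s_{r-1}}+\lambda x_n^{s_r},\qquad\lambda\ne0.
\]
Its summands involve disjoint sets of variables and have thresholds $1/s_j$. So its threshold is $t$, and $(X,tT)$ is lc.

Now perturb the weights slightly, keeping the weight of each of these $r$ monomials equal to $1$. All other monomials of the equation still have weight greater than $1$. So the corresponding monomial valuations satisfy $v(T)=1$ and $A(v)=\sum_{j\le r}1/s_j=t$. They are lc places of $(X,tT)$. The weights fill an open subset of a rational affine subspace of dimension $n-r$ that misses the origin. A very general one of these valuations has rational rank $n-r+1$.

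For a general hyperplane section $H$, the divisor $tT+(1-t)H$ is therefore an $n(n+1)$-complement of regularity at least $n-r$.
\end{proof}

\begin{lemma}\label{lem-small}
For $l\le n$, every $l$-complement $B$ on $X$ is plt.
\end{lemma}
\begin{proof}
Write $B=bT+\sum_j\frac{b_j}{k_j}D_j$, where $D_j\sim k_jH$ are prime divisors other than $T$. Then $b+\sum b_j=1$. Since $lb$ is an integer and $b\le t<1$, we have $b\le1-1/n$.

Let $v$ be the valuation of an exceptional divisor over $X$. We must show that $v(B)<A(v)$. By Proposition \ref{prop-prime} and Lemma \ref{lem-general}, $v(D_j)/k_j<A(v)$ for all $j$. So we may assume that $v(T)\ge A(v)$. The center of $v$ is then $p$, because $T$ is smooth elsewhere.

We claim that $v(D_j)/k_j\le\frac n{n+1}A(v)$ for all $j$. For $k_j\ge2$ this is Proposition \ref{prop-prime}. Let $D_j$ be a hyperplane section through $p$. It is smooth at $p$, and $T|_{D_j}$ is a hypersurface of degree $n+1$ in $\PP^{n-1}$. So $T|_{D_j}$ has multiplicity at most $n+1$ at $p$. By inversion of adjunction, $(X,D_j+\frac1{n+1}T)$ is lc at $p$. Hence $v(D_j)\le A(v)-\frac1{n+1}v(T)\le\frac n{n+1}A(v)$, as claimed.

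Finally, $v(T)\le A(v)/t$ by Lemma \ref{lem-large}. Therefore
\[
\frac{v(B)}{A(v)}\le\frac bt+(1-b)\frac n{n+1}\le\frac{n-1}{nt}+\frac1{n+1}=1-\frac n{n^2+n-1}+\frac1{n+1}<1.\qedhere
\]
\end{proof}

A smooth hyperplane section is an $l$-complement of regularity $0$ for every $l$. So Theorem \ref{thm-main} follows from Lemmas \ref{lem-large} and \ref{lem-small}.

\section{Fano varieties of large degree}\label{sec-degree}

\begin{proof}[Proof of Theorem \ref{thm-degree}]
The first assertion is standard. If $(-K_X)^n>n^n$, there is an effective $D\sim_\QQ-K_X$ with multiplicity greater than $n$ at a smooth point. Then $\lambda=\lct(X,D)<1$. Adding to $\lambda D$ a general effective $\QQ$-divisor in the ample class $-(1-\lambda)K_X$ gives a complement that is not klt. So $\reg(X)\ge0$.

For the second assertion, put $(a_0,\ldots,a_n)=(s_1,\ldots,s_n,s_{n+1}-2)$. Then $\sum1/a_j=1+\delta$ with $0<\delta<\min_j1/a_j$. Take general hyperplanes $H,H_0,\ldots,H_n$ in $P=\PP^{n-1}$, and put
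\[
\Delta=\sum_j\Big(1-\frac1{a_j}\Big)H_j,\qquad L=mH+\sum_j\frac1{a_j}H_j,\qquad m\ge1.
\]
We have $-(K_P+\Delta)\sim_\QQ\delta H\sim_\QQ\eta L$, where $\eta=\delta/\deg L<1$. Consider the projective cone
\[
X_m=\operatorname{Proj}\Big(\bigoplus_{k\ge0}H^0(P,\lfloor kL\rfloor)\Big)[y],\qquad\deg y=1.
\]
We use the standard properties of such cones, see \cite{Ko04}. The variety $X_m$ is a klt Fano variety with $-K_{X_m}\sim_\QQ(1+\eta)\{y=0\}$. Its degree $(1+\eta)^n(\deg L)^{n-1}$ tends to infinity with $m$. The weighted blow up $Y\to X_m$ of the vertex extracts one divisor, with log discrepancy $\eta$. The projection $Y\to P$ has general fiber $\PP^1$ and has multiplicity $a_j$ over $H_j$.

Take any complement on $X_m$. Its log pullback $B_Y$ is effective, since $\eta<1$. Suppose that $\reg(Y,B_Y)\ge1$. A stratum of codimension $2$ on a log resolution cannot dominate $P$, so its blow up is a divisorial lc place that does not dominate $P$. Apply the canonical bundle formula \cite[Theorem 8.5.1]{Ko07} on a sufficiently high smooth birational model $S\to P$. It gives
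\[
K_S+\Delta_S+M_S\sim_\QQ0,
\]
where $M_S$ is nef and $\Delta_S$ has a component with coefficient $1$. Because of the multiple fibers, the pushforward of $\Delta_S$ to $P$ is at least $\Delta$.

Choose a rational $\varepsilon>0$ with $\gamma=\delta+\varepsilon<\min_j1/a_j$. The class $M_S+\varepsilon H$ is big, so it is $\QQ$-linearly equivalent to some $\Gamma_S\ge0$. Then $K_S+\Delta_S+\Gamma_S\sim_\QQ\varepsilon H$ is the pullback of $K_P+\Delta+\Gamma$, where $\Gamma$ is effective of degree $\gamma$. Thus $(P,\Delta+\Gamma)$ is not klt. But $\Delta+\Gamma$ is a convex combination of the klt boundary $\Delta/(1-\gamma)$ and the boundary $\Gamma/\gamma$, which is lc because it has degree $1$. This contradiction shows that $\reg(X_m)\le0$. By the first assertion, $\coreg(X_m)=n-1$ for large $m$.
\end{proof}

\section{The table}\label{sec-table}

The smooth examples constructed above are as follows.

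\begin{center}
\begin{tabular}{|l|c|c|c|l|}
\hline
Variety & Dimension & $\coreg$ & $\coreg_1$ & Proof\\
\hline
$V$, family $1.11$ & $3$ & $0$ & $1$ & Proposition \ref{prop-threefolds}\\
$V'$, family $2.1$ & $3$ & $0$ & $1$ & Proposition \ref{prop-threefolds}\\
$(V')^{b-a}\times Y_a$ & $3b-2a+1$ & $a$ & $b$ & Section \ref{sec-products}\\
hypersurface of degree $s_r$, $r\ge 4$ & $s_r-1$ & $\le r-1$ & $s_r-2$ & Section \ref{sec-hyp}\\
\hline
\end{tabular}
\end{center}

\end{document}
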